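\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{pbm}[lma]{Problem}
\newtheorem{dfnIntro}[thmIntro]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bdd}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ca}{$C^*$-algebra}

\title[The structure of zero-product preserving maps]{The structure of zero-product preserving maps between C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B49, 46L05; Secondary 46L07, 47A20}

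\begin{document}

\begin{abstract}
We show that a bounded, linear map from a \ca{} to $\Bdd(H)$ preserves zero-products if and only if, after adding a zero summand, it lies in the point-norm closure of the similarity orbit of a weighted $\ast$-homomorphism.
Nothing is assumed about its range, its weight, or its behavior under adjoints.
Weighted Jordan $\ast$-homomorphisms describe in the same way the bounded maps that send orthogonal positive elements to elements with zero product.

We also show that a \ca{} is nuclear if and only if each of its bounded, zero-product preserving maps is a subquotient of the direct sum of a weighted $\ast$-homomorphism and a map with zero multiplication.
\end{abstract}

\maketitle

\section{Introduction}

A linear map $\varphi$ between \ca{s} \emph{preserves zero-products} if $ab=0$ implies $\varphi(a)\varphi(b)=0$.
The basic examples are the \emph{weighted $\ast$-homomorphisms} $a\mapsto k\pi(a)$, where $\pi$ is a $\ast$-homomorphism and $k$ commutes with its image.
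By a theorem of Arendt \cite{Are}, there are no other bounded examples between unital, commutative \ca{s}.

The known structure theorems for noncommutative algebras need further hypotheses.
Wolff \cite{Wol} treated self-adjoint maps, and Winter and Zacharias \cite{WZ} completely positive ones.
Chebotar, Ke, Lee and Wong \cite{CKLW,Won} treated surjective maps and maps with invertible weight, and Li, Tsai, Wang and Wong \cite{LTWW} studied maps between matrix algebras.
Gardella and Thiel \cite{GT} proved that a bounded, zero-product preserving map is a weighted $\ast$-homomorphism exactly when it also preserves the relations $a^*b=0$ and $ab^*=0$.
In their introduction, they judge the description of \emph{arbitrary} bounded, zero-product preserving maps to be out of reach.
In this paper we give such a description.

We represent the target algebra faithfully and consider maps $\varphi\colon A\to\Bdd(H)$.
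The \emph{weight} of $\varphi$ is the value $h$ of its weak*-continuous extension at the unit of $A^{**}$.
One cannot expect to recover a bounded homomorphism as $h^{-1}\varphi$.
Indeed,
\begin{equation}\label{eq:null}
a\mapsto\begin{pmatrix}0&\beta(a)\\0&0\end{pmatrix}
\end{equation}
preserves zero-products for every bounded, linear map $\beta$, and $h^{-1}\varphi$ may be unbounded even if $h$ is positive and injective; see Remark~\ref{rmk:examples}.
The following notion accommodates both phenomena.

\begin{dfnIntro}
Let $\varphi,\psi\colon A\to\Bdd(K)$ be linear maps.
We call $\varphi$ a \emph{similarity limit} of $\psi$ if there is a net of invertible operators $S_\lambda\in\Bdd(K)$ such that
\[
\lim_\lambda\big\|S_\lambda\psi(a)S_\lambda^{-1}-\varphi(a)\big\|=0\quad\text{for all }a\in A.
\]
No uniform bound on the maps $S_\lambda\psi(\cdot)S_\lambda^{-1}$ is required.
\end{dfnIntro}

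Given $\varphi\colon A\to\Bdd(H)$, we write $\varphi\oplus0$ for the map $a\mapsto\varphi(a)\otimes e$ on $H\otimes\ell^2(I)$, where $e$ is a rank-one projection and $I$ is a sufficiently large infinite set.
Our main result is:

\begin{thmIntro}[\ref{thm:main}]\label{thmB}
A bounded, linear map $\varphi\colon A\to\Bdd(H)$ on a \ca{} preserves zero-products if and only if $\varphi\oplus0$ is a similarity limit of a weighted $\ast$-homomorphism.
\end{thmIntro}

For a map $A\to B$ with $A$ or $B$ nuclear, the $\ast$-homomorphism, its weight and the similarities can be found in $B^{**}\bar\otimes\Bdd(\ell^2(I))$.

The proof passes through an exact relation, modeled on Williams' shift equivalence of matrices \cite{Wil}.

\begin{thmIntro}[\ref{thm:shift}, \ref{cor:quasi}]\label{thmC}
There is a universal integer $d$ with the following property.
For every bounded, linear, zero-product preserving map $\varphi\colon A\to\Bdd(H)$ with weight $h$, there are a nondegenerate $\ast$-representation $\pi\colon A\to\Bdd(K)$, an operator $k\in\pi(A)'$, and bounded operators $V\colon K\to H$ and $W\colon H\to K$ such that
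\[
\varphi(a)V=Vk\pi(a),\qquad W\varphi(a)=k\pi(a)W,\qquad VW=h^d,\qquad WV=k^d.
\]
If $h$ is injective with dense range, then $\varphi$ is quasi-similar to $k\pi$, and this determines $\pi$ up to unitary equivalence.
\end{thmIntro}

We say that a linear map has \emph{order zero} if it preserves zero-products of positive elements.
The map itself need not be positive.
Wolff's theorem identifies the bounded, self-adjoint order zero maps with weighted Jordan $\ast$-homomorphisms.
Without self-adjointness, we obtain:

\begin{thmIntro}[\ref{thm:Jordan}]\label{thmD}
A bounded, linear map $\varphi\colon A\to\Bdd(H)$ has order zero if and only if $\varphi\oplus0$ is a similarity limit of a weighted Jordan $\ast$-homomorphism.
\end{thmIntro}

For nuclear domains there is a description without limits, built only from weighted $\ast$-homomorphisms and the maps \eqref{eq:null}.
We call $\varphi$ a \emph{subquotient} of $\Psi\colon A\to\Bdd(\cK)$ if there are closed, $\Psi(A)$-invariant subspaces $\cK_1\subseteq\cK_2$ such that $\varphi$ is similar to the map induced by $\Psi$ on $\cK_2/\cK_1$.

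\begin{thmIntro}[\ref{thm:nuclear}]\label{thmE}
A \ca{} $A$ is nuclear if and only if the bounded, linear, zero-product preserving maps from $A$ to the algebras $\Bdd(H)$ are exactly the subquotients of the maps $\psi\oplus\nu$, with $\psi$ a weighted $\ast$-homomorphism and $\nu$ of the form \eqref{eq:null}.
\end{thmIntro}

Bounded homomorphisms preserve zero-products, so the subject contains Kadison's similarity problem \cite{Kad}.
That problem was recently solved in the preprint \cite{OAI}, and its solution is the case $h=1$ of Theorem~\ref{thmC}.
We do not reprove it.
Together with Pisier's theory of length \cite{Pis99}, it is an input to Theorems~\ref{thmB}--\ref{thmD}, and it enters only through Theorem~\ref{thm:length}.
Theorem~\ref{thmE}, and Theorems~\ref{thmB} and~\ref{thmC} for nuclear $A$, do not depend on \cite{OAI}.

In Section~\ref{sec:products} we show that long products $\varphi(a_1)\cdots\varphi(a_n)$ are governed by a completely bounded map, although $\varphi$ itself need not be completely bounded.
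For order zero maps, this requires a multilinear version of Goldstein's theorem on orthogonal forms.
In Section~\ref{sec:models} we build a weighted $\ast$-homomorphism that reproduces the long products, and we add a nilpotent summand that reproduces the short products on a given finite set.
The main point is that the superfluous parts of this dilation are nilpotent, so that similarities can shrink them to zero.
The theorems are deduced in Section~\ref{sec:structure}.

\section{Iterated products of maps preserving orthogonality}
\label{sec:products}

In this section, we express products of values of a map through linear maps.
For a bounded, linear map $\varphi\colon A\to\Bdd(H)$, we let $\Phi\colon A^{**}\to\Bdd(H)$ be its weak*-continuous extension, and we set $h=\Phi(1)$ and $A^1=A+\CC1\subseteq A^{**}$.

If $\varphi$ preserves zero-products, then $\Phi(ab)\Phi(c)=\Phi(a)\Phi(bc)$ for all $a,b,c\in A^{**}$; see \cite[Theorem~2.2 and Proposition~2.3]{GT}, and \cite{ABEV} for the identity on $A$.
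Taking $a=1$ and iterating gives
\begin{equation}\label{eq:products}
\Phi(a_1)\cdots\Phi(a_n)=h^{n-1}\Phi(a_1\cdots a_n)\qquad(a_i\in A^{**}).
\end{equation}

A map from a \ca{} $C$ to a von Neumann algebra $M$ is \emph{decomposable} if it is a linear combination of completely positive maps $C\to M$.
Bounded maps of finite rank are decomposable.
If $M$ is injective, for instance $M=\Bdd(H)$, then so is every completely bounded map, by Wittstock's theorem \cite{Wit}.

\begin{dfn}\label{dfn:lin}
Let $A$ be a unital \ca, let $M\subseteq\Bdd(H)$ be a von Neumann algebra, let $\varphi\colon A\to M$ be linear, and let $m\geq2$.
A \emph{linearization of lag $m$} of $\varphi$ consists of a unital \ca{} $C$, a unital linear map $j\colon A\to C$, and linear maps $f_n\colon C\to M$, for $n\geq1$, such that:
\begin{enumerate}
\item $\varphi(a_1)\cdots\varphi(a_n)=f_n\big(j(a_1)\cdots j(a_n)\big)$ for all $n\geq1$ and $a_i\in A$;
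\item the products $j(a_1)\cdots j(a_m)$ span $C$;
\item $f_m$ is decomposable.
\end{enumerate}
\end{dfn}

With $h=\varphi(1)$, conditions (1) and (2) imply that $f_n=h^{n-m}f_m$ for $n\geq m$, and that $f=f_m$ satisfies $f(1)=h^m$ and
\begin{equation}\label{eq:f}
\begin{gathered}
\varphi(a)f(x)=hf(j(a)x),\qquad f(x)\varphi(a)=hf(xj(a)),\\
f(x)f(y)=h^mf(xy)
\end{gathered}
\end{equation}
for $a\in A$ and $x,y\in C$.
In particular, $h$ commutes with $f(C)$.

A unital \ca{} $C$ has \emph{length at most $d$} if there is a constant $c$ such that, for all $n$, every $x\in M_n(C)$ can be written as
\[
x=\alpha_0D_1\alpha_1\cdots D_d\alpha_d,\qquad \prod_i\|\alpha_i\|\prod_i\|D_i\|\leq c\|x\|,
\]
with rectangular scalar matrices $\alpha_i$ and diagonal matrices $D_i$ over $C$.

\begin{thm}[\cite{OAI}, \cite{Pis99}]\label{thm:length}
There is an integer $d\geq2$ such that every unital \ca{} has length at most $d$.
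\end{thm}
\begin{proof}
By \cite[Theorem~1.1]{OAI}, every bounded, unital homomorphism from a unital \ca{} to $\Bdd(H)$ is similar to a $\ast$-homomorphism.
Pisier proved that a unital \ca{} with this property has finite length; see \cite{Pis99} or \cite[Chapter~27]{PisBook}.
A bound for the length of a product $\prod_nC_n$ is also a bound for the length of each $C_n$.
Hence the lengths are uniformly bounded.
\end{proof}

We fix such an integer $d$ for the rest of the paper.
The way length is used in the next proof is due to Pisier.

\begin{lma}\label{lma:cb}
Let $C$ be a unital \ca, and let $g\colon C\to\Bdd(H)$ be bounded, linear and zero-product preserving.
Then $g(1)^{d-1}g$ is completely bounded.
\end{lma}
\begin{proof}
Factor $x\in M_n(C)$ as above.
By \eqref{eq:products}, the $n$-th amplification of $g(1)^{d-1}g$ sends $x$ to $\alpha_0g(D_1)\alpha_1\cdots g(D_d)\alpha_d$, with $g$ applied entrywise.
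As the $D_i$ are diagonal, this has norm at most $c\|g\|^d\|x\|$.
\end{proof}

\begin{prp}\label{prp:linZP}
Let $M\subseteq\Bdd(H)$ be a von Neumann algebra, and let $\varphi\colon A\to M$ be bounded, linear and zero-product preserving.
Then $C=A^1$, $j=\mathrm{id}$ and $f_n=h^{n-1}\Phi|_C$ form a linearization of $\Phi|_{A^1}\colon A^1\to M$
\begin{enumerate}
\item of lag $d$, if $M$ is injective;
\item of lag $2$, if $A$ is nuclear.
\end{enumerate}
\end{prp}
\begin{proof}
By \eqref{eq:products}, only decomposability needs proof.
In case (1), it follows from Lemma~\ref{lma:cb}.

For (2) we use averaging, as is customary for homomorphisms of nuclear \ca{s}.
By \cite[Theorem~3.1]{Haa}, $C$ has a virtual diagonal $\omega$ in the weak*-closed convex hull of $\{a^*\otimes a:\|a\|\leq1\}$ in $(C\hat\otimes C)^{**}$.
For a bounded, bilinear map $\beta$ from $C\times C$ to a von Neumann algebra, write $\int\beta(a^*,a)\,d\omega(a)$ for the corresponding weak*-limit of convex combinations.
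Then
\[
\int\beta(xa^*,a)\,d\omega(a)=\int\beta(a^*,ax)\,d\omega(a),\qquad \int g(a^*a)\,d\omega(a)=g(1)
\]
for $x\in C$ and for every bounded, linear map $g\colon C\to M$.

Consider the row $\theta(a)=\big(\Phi(a^*)^*,\ \Phi(a)\big)$, which depends linearly on $a$, and define
\[
\Gamma\colon C\to M_2(M),\qquad \Gamma(x)=\int\theta(a)^*\theta(ax)\,d\omega(a).
\]
The first identity, applied to $\beta(b,c)=\theta(b^*)^*\theta(cy)$ and $x^*$, gives
\[
\Gamma(x^*y)=\int\theta(ax)^*\theta(ay)\,d\omega(a).
\]
Thus $\Gamma$ is completely positive, and its entries are decomposable by polarization.
Its upper right entry is
\[
\int\Phi(a^*)\Phi(ax)\,d\omega(a)=\int h\Phi(a^*ax)\,d\omega(a)=f_2(x).\qedhere
\]
\end{proof}

For order zero maps, \eqref{eq:products} is not available.
Its replacement rests on the following algebraic fact.

\begin{lma}\label{lma:algebra}
Let $D$ be a unital complex algebra with idempotents $p$ and $q=1-p$, each of which generates $D$ as an ideal.
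Define $j\colon D\to D\oplus D^\op$ by $j(a)=(a,a)$.
Let $\varphi$ be a linear map from $D$ to a unital algebra $M$ such that, for finite sums,
\begin{equation}\label{eq:Goldstein}
\sum_ia_ib_i=\sum_ib_ia_i=0\quad\Longrightarrow\quad\sum_i\varphi(a_i)\varphi(b_i)=0.
\end{equation}
Then for each $n\geq1$ there is a linear map $f_n\colon D\oplus D^\op\to M$ with
\[
\varphi(a_1)\cdots\varphi(a_n)=f_n\big(j(a_1)\cdots j(a_n)\big).
\]
\end{lma}
\begin{proof}
Let $Q=\bigoplus_{n\geq0}Q_n$ be the tensor algebra of the vector space $D$, divided by the ideal generated by the tensors $\sum a_i\otimes b_i$ with $\sum a_ib_i=\sum b_ia_i=0$.
Write $\hat a\in Q_1$ for the image of $a\in D$.
Both $\varphi$ and $j$ induce homomorphisms on $Q$.
It therefore suffices to show that the maps
\[
\mu_n\colon Q_n\to D\oplus D^\op,\qquad \hat a_1\cdots\hat a_n\mapsto(a_1\cdots a_n,\ a_n\cdots a_1),
\]
are injective.
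For $n=1,2$ this holds by construction.

The element $t=\hat1$ is central in $Q$.
If $\sum[a_i,b_i]=0$, then $\sum\hat a_i\hat b_i=t\hat c$ with $c=\sum a_ib_i$.
In particular, the generators of the graded algebra $\Lambda=Q/tQ$ have square zero, and hence anticommute.
We write $a_1\wedge\cdots\wedge a_n\in\Lambda_n$ for the image of $\hat a_1\cdots\hat a_n$.
Let $[D,D]$ be the span of the commutators.
By the same relation, there is a well-defined linear map $\ell\colon[D,D]\to\Lambda_2$ with $\ell([a,b])=a\wedge b$.
Set
\[
B(z,c)=\ell(z)\wedge c\in\Lambda_3\qquad(z\in[D,D],\ c\in D).
\]

\textbf{Claim 1:} \emph{$B$ is symmetric on $[D,D]\times[D,D]$, and $B([z,a],c)=B(z,[a,c])$ for $z\in[D,D]$ and $a,c\in D$.}

The map $R(a,b,c,e)=[a,b]\wedge c\wedge e=B([c,e],[a,b])$ is skew in $(a,b)$ and in $(c,e)$.
Since $[a,b]\wedge c=\ell([[a,b],c])$, the Jacobi identity shows that its cyclic sum over $a,b,c$ vanishes.
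As for the Riemann curvature tensor, these three properties imply $R(a,b,c,e)=R(c,e,a,b)$.
This is the symmetry, and it gives
\[
B([z,a],c)=z\wedge a\wedge c=a\wedge c\wedge z=B([a,c],z)=B(z,[a,c]).
\]

Until the end of the proof, the letters $x,u$ denote elements of $pDq$, and $y,v$ denote elements of $qDp$.
By assumption, there are finite sums
\begin{equation}\label{eq:full}
p=\sum_lu_lv_l,\qquad q=\sum_lv_l'u_l'.
\end{equation}
Note that $x=[p,x]$ and $y=[q,y]$.
For $a\in pDp$ we have $[xy,a]=[x,ya]+[y,ax]$, and the products $xy$ span $pDp$.
Together with the analogous statement for $qDq$, this shows that
\begin{equation}\label{eq:comm}
[D,D]=pDq+qDp+\operatorname{span}\{[x,y]\}.
\end{equation}

\textbf{Claim 2:} \emph{We have $B(x,c)=B(x,qcp)$ for all $c\in D$, and the elements $B(x,y)=p\wedge x\wedge y$ span $\Lambda_3$.}

By Claim~1,
\[
B(x,c)=-B([x,p],c)=B(x,[c,p])=B(x,qcp-pcq).
\]
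For $c\in pDq$ this forces $B(x,c)=0$, and the first assertion follows.
Exchanging $p$ and $q$, we get $B(y,c)=B(y,pcq)=B(pcq,y)$.
Finally, $B([x,y],c)=B(x,[y,c])$.
Now the second assertion follows from \eqref{eq:comm}.

\medskip
\textbf{Claim 3:} \emph{If $\sum_ix_iy_i\in[D,D]$, then $\sum_iB(x_i,y_i)=0$.}

Claim~1 gives $B(xb,y)=B(x,by)$ for $b\in qDq$, and $B(ax,y)=B(x,ya)$ for $a\in pDp$.
Inserting \eqref{eq:full} in $x=px=xq$, we obtain
\[
B(x,y)=\sum_lB(u_l,v_lxy)=\sum_lB(u_l',yxv_l').
\]
So $B(x,y)$ is a linear function of $xy$, and also a linear function of $yx$.
Comparing corners in \eqref{eq:comm}, we find $x_r',y_r'$ with $\sum x_iy_i=\sum x_r'y_r'$ and $\sum y_r'x_r'=0$.
Hence $\sum B(x_i,y_i)=\sum B(x_r',y_r')=0$, which proves the claim.

\medskip
Let $\xi\in\ker\mu_3$.
By Claim~2, we can write $\xi=t\eta+\sum\hat p\hat x_i\hat y_i$ with $\eta\in Q_2$.
Put $\mu_2(\eta)=(c,c')$, so that $c-c'\in[D,D]$.
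Then
\[
0=\mu_3(\xi)=\Big(c+\sum x_iy_i,\ c'\Big),
\]
and therefore $\sum x_iy_i\in[D,D]$.
By Claim~3, we have $\xi=t\eta'$ for some $\eta'\in Q_2$.
Since $\mu_2(\eta')=\mu_3(\xi)=0$, it follows that $\xi=0$.

Next, $qcp$ commutes with $y$, so Claim~2 gives
\[
p\wedge x\wedge y\wedge c=-B(x,c)\wedge y=-p\wedge x\wedge qcp\wedge y=0.
\]
Thus $\Lambda_4=0$, that is, $Q_4=tQ_3$.
Consequently $Q_n=t^{n-3}Q_3$ for $n\geq3$.
As $\mu_n(t^{n-3}\xi)=\mu_3(\xi)$, every $\mu_n$ is injective.
\end{proof}

\begin{prp}\label{prp:linOZ}
Let $\varphi\colon A\to\Bdd(H)$ be a bounded, linear map of order zero.
Then $\Phi\colon A^{**}\to\Bdd(H)$ has a linearization of lag $3d$ in which $j$ is a Jordan $\ast$-homomorphism.
\end{prp}
\begin{proof}
Passing to positive and negative parts, we see that $\varphi$ preserves zero-products of self-adjoint elements.
Goldstein's theorem \cite[Theorem~1.10]{Gol} states that a bounded, bilinear form on $A$ that vanishes on pairs of self-adjoint elements with zero product is given by $(a,b)\mapsto\sigma(ab)+\tau(ba)$ for some $\sigma,\tau\in A^*$.
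Apply this to the forms $\langle\varphi(a)\varphi(b)\xi,\eta\rangle$.
The resulting identities extend to $A^{**}$ by separate weak*-continuity, so $\Phi$ satisfies \eqref{eq:Goldstein}.

Write $A^{**}=D_0\oplus D$, where $D_0$ is abelian and $D$ has no abelian summand.
Set $C=D_0\oplus D\oplus D^\op$ and $j(a_0,a)=(a_0,a,a)$.
By \eqref{eq:Goldstein}, the sets $\Phi(D_0)$ and $\Phi(D)$ annihilate each other, and \eqref{eq:products} holds on $D_0$.

There is a projection $p\in D$ such that $p\precsim q:=1_D-p$ and $1_D$ is a sum of three projections subequivalent to $p$.
Indeed, take a projection of rank $\lfloor n/2\rfloor$ in the summand of type~$\mathrm{I}_n$ for $2\leq n<\infty$, and halve the unit of the remaining summand.
Thus Lemma~\ref{lma:algebra} applies to $D$.
Adding the contributions of $D_0$ and $D$, we get linear maps $f_n\colon C\to\Bdd(H)$ satisfying Definition~\ref{dfn:lin}(1).

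With the notation of \eqref{eq:full}, for $c\in D$ we have
\[
(0,c,0)=\sum_lj(p)j(u_l)j(v_lc)+\sum_lj(q)j(v_l')j(u_l'c).
\]
Moreover, $(c_0,c,c')=j(1)j(1)j(c_0,c')+(0,c-c',0)$.
These formulas show that triple products span $C$ and that $f_3$ is bounded.
It follows that $f_3(x)f_3(y)=f_6(xy)$ for $x,y\in C$, so $f_3$ preserves zero-products.
By Lemma~\ref{lma:cb}, the map $f_{3d}=f_3(1)^{d-1}f_3$ is completely bounded, and hence decomposable.
\end{proof}

\section{Constructing the weighted models}
\label{sec:models}

In this section, $A$ is unital, $M\subseteq\Bdd(H)$ is a von Neumann algebra, and $\varphi\colon A\to M$ is a linear map with a fixed linearization $(C,j,(f_n)_n)$ of lag $m$.
We set $h=\varphi(1)$ and $f=f_m$.

To keep track of $M$, we adopt the following convention for this section.
\emph{All Hilbert spaces carry a normal, unital representation of $M'$, and all operators between them are bounded and intertwine these representations.}
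The closed subspaces that we form are $M'$-invariant, so the projections onto them are operators in this sense.
For $M=\Bdd(H)$ the convention imposes no restriction.

\begin{lma}\label{lma:Stinespring}
Given decomposable maps $g_0,\dots,g_r\colon C\to M$, there are a unital $\ast$-representation $\rho\colon C\to\Bdd(L)$ and operators $W\colon H\to L$ and $V_i\colon L\to H$ such that $g_i=V_i\rho(\cdot)W$ for all $i$.
\end{lma}
\begin{proof}
The Stinespring space of a completely positive map $C\to M$ is a Hausdorff completion of the algebraic tensor product $C\otimes H$.
The algebra $M'$ acts normally on it through the second factor, and this action is intertwined by the operators in Stinespring's dilation.
Take the direct sum of these dilations over the finitely many completely positive maps that occur in $g_0,\dots,g_r$.
\end{proof}

We first extract an $m$-th root of $WV$ from a suitable factorization $f=V\pi(\cdot)W$.
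The use of a backward shift follows Rota \cite{Rot}.

\begin{prp}\label{prp:support}
There are a unital $\ast$-representation $\pi\colon C\to\Bdd(K)$ and operators $k\in\pi(C)'$, $V\colon K\to H$ and $W\colon H\to K$ such that:
\begin{enumerate}
\item $f=V\pi(\cdot)W$, $Vk=hV$ and $kW=Wh$;
\item $\pi(C)WH$ spans a dense subspace of $K$, and $V\pi(C)\zeta=\{0\}$ implies $\zeta=0$;
\item $VW=h^m$ and $WV=k^m$;
\item $\varphi(a)V=Vk\pi(j(a))$ and $W\varphi(a)=k\pi(j(a))W$ for all $a\in A$.
\end{enumerate}
\end{prp}
\begin{proof}
Write $f=V_0\rho(\cdot)W_0$ on a space $L$, as in Lemma~\ref{lma:Stinespring}, and choose $r>\|h\|$.
On $K_1=\bigoplus_{n\geq0}L$, let $\pi_1=\bigoplus_n\rho$ and define
\[
k_1(\zeta_n)_n=(r\zeta_{n+1})_n,\qquad W_1\xi=(r^{-n}W_0h^n\xi)_n,\qquad V_1(\zeta_n)_n=V_0\zeta_0.
\]
Then $k_1$ commutes with $\pi_1(C)$, and we have $k_1W_1=W_1h$ and $f=V_1\pi_1(\cdot)W_1$.
The closed span $K_2$ of $\pi_1(C)W_1H$ is invariant under $\pi_1(C)$ and $k_1$.
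Since
\[
V_1k_1\pi_1(x)W_1=f(x)h=hf(x)=hV_1\pi_1(x)W_1,
\]
we have $V_1k_1=hV_1$ on $K_2$.
Hence $Z=\{\zeta\in K_2:V_1\pi_1(C)\zeta=\{0\}\}$ is invariant under $\pi_1(C)$ and $k_1$ as well.
The objects $\pi,k,V,W$ induced on $K=K_2/Z$ satisfy (1) and (2).

Clearly $VW=f(1)=h^m$.
For $x,y\in C$ and $a\in A$, the identities \eqref{eq:f} give
\begin{align*}
V\pi(x)\,WV\,\pi(y)W&=h^mf(xy)=V\pi(x)\,k^m\,\pi(y)W,\\
\varphi(a)V\,\pi(y)W&=hf(j(a)y)=Vk\pi(j(a))\,\pi(y)W,\\
V\pi(x)\,W\varphi(a)&=hf(xj(a))=V\pi(x)\,k\pi(j(a))W.
\end{align*}
By (2), we may cancel $V\pi(x)$ on the left and $\pi(y)W$ on the right.
This proves (3) and (4).
\end{proof}

Next we insert a delay of $m$ steps.
The resulting model reproduces the long products and ignores the short ones.

\begin{lma}\label{lma:delay}
There are a unital $\ast$-representation $\tilde\pi\colon C\to\Bdd(\tilde K)$ and operators $\tilde k\in\tilde\pi(C)'$, $\tilde V\colon\tilde K\to H$ and $\tilde W\colon H\to\tilde K$ such that, for all $x\in C$:
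\begin{enumerate}
\item $\tilde V\tilde k^n\tilde\pi(x)\tilde W$ equals $0$ for $0\leq n<m$, and equals $f_n(x)$ for $n\geq m$;
\item $\tilde k^{3m}\tilde\pi(x)=\tilde k^m\tilde Wf(x)\tilde V\tilde k^m$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\tilde K=K^{m+1}$ and $\tilde\pi=\pi\oplus\dots\oplus\pi$.
For $\zeta=(\zeta_0,\dots,\zeta_m)$ and $\xi\in H$, put
\[
\tilde k\zeta=(0,\zeta_0,\dots,\zeta_{m-2},\zeta_{m-1}+k\zeta_m),\quad \tilde V\zeta=V\zeta_m,\quad \tilde W\xi=(W\xi,0,\dots,0).
\]
Statement (1) is clear for $n<m$.
Let $\iota\colon K\to\tilde K$ be the inclusion of the last summand, and let $P\zeta=\sum_ik^i\zeta_i$.
Then
\[
\tilde k^m=\iota P,\qquad \tilde k\iota=\iota k,\qquad P\tilde W=W,\qquad \tilde V\iota=V.
\]
For $n\geq m$ we get $\tilde k^n\tilde\pi(x)=\iota k^{n-m}\pi(x)P$.
Since $Vk^{n-m}\pi(x)W=h^{n-m}f(x)$, this proves (1).
Using $WV=k^m$ twice, we also obtain
\[
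\tilde k^m\tilde Wf(x)\tilde V\tilde k^m=\iota\,WV\pi(x)WV\,P=\iota k^{2m}\pi(x)P=\tilde k^{3m}\tilde\pi(x).\qedhere
\]
\end{proof}

For a word $w=(a_1,\dots,a_n)$ in $A$, we write $\varphi[w]=\varphi(a_1)\cdots\varphi(a_n)$, and likewise for other maps on $A$.
The empty word gives the identity.
The following is a standard variant of Sarason's lemma \cite{Sar}.

\begin{lma}\label{lma:Sarason}
Let $\Psi\colon A\to\Bdd(\cK)$ be linear and let $F\subseteq A$.
Suppose that $\cV\colon\cK\to H$ and $\cW\colon H\to\cK$ satisfy $\cV\Psi[w]\cW=\varphi[w]$ for all words $w$ in $F$, including the empty one.
Let $\cK_2$ be the closed span of the spaces $\Psi[w]\cW H$ for these words, and let $\cK_1=\cK_2\cap\ker\cV$.

Then $\cK_1$ and $\cK_2$ are $\Psi(F)$-invariant, the restriction $X$ of $\cV$ to $G=\cK_2\ominus\cK_1$ is invertible, and $XP_G\Psi(a)X^{-1}=\varphi(a)$ for all $a\in F$.
\end{lma}
\begin{proof}
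The space $\cK_2$ is invariant by definition.
For $a\in F$, the identity $\cV\Psi(a)=\varphi(a)\cV$ holds on each $\Psi[w]\cW H$, and hence on $\cK_2$.
Since $\cV\cW=1$, the operator $\cV|_{\cK_2}$ is a surjective intertwiner, and its kernel is $\cK_1$.
\end{proof}

\begin{prp}\label{prp:limit}
There are an infinite set $I$, a $\ast$-homomorphism $\sigma$ from $C$ to $M\bar\otimes\Bdd(\ell^2(I))$, and an element $b$ of that algebra commuting with $\sigma(C)$, such that $\varphi\oplus0$ is a similarity limit of $a\mapsto b\sigma(j(a))$.
The similarities can be chosen in $M\bar\otimes\Bdd(\ell^2(I))$.
\end{prp}
\begin{proof}
Let $F\subseteq A$ be a finite set containing $1$.
For $0\leq n<m$, the elements $j[w]$, with $w$ a word of length $n$ in $F$, span a finite-dimensional subspace of $C$.
By Definition~\ref{dfn:lin}(1) and the Hahn--Banach theorem, there is a bounded, finite-rank map $g_n\colon C\to M$ with $g_n(j[w])=\varphi[w]$ for these words.
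For $n=0$ this just says that $g_0(1)=1$.
Use Lemma~\ref{lma:Stinespring} to write $g_n=V_n\rho(\cdot)W'$, with $\rho$ acting on $L$.
After taking a direct sum over all $F$, we may assume that $L$ and $\rho$ do not depend on $F$.

Let $s$ be the shift $(\eta_0,\dots,\eta_{m-1})\mapsto(0,\eta_0,\dots,\eta_{m-2})$ on $L^m$, and set
\[
\cK=\tilde K\oplus L^m,\qquad \kappa=\tilde k\oplus s,\qquad \Pi=\tilde\pi\oplus\rho^{\oplus m},\qquad \Psi(a)=\kappa\Pi(j(a)).
\]
Then $\kappa$ commutes with $\Pi(C)$, and $\Psi$ does not depend on $F$.
Now fix $F$, and define
\[
\cW\xi=(\tilde W\xi;W'\xi,0,\dots,0),\qquad \cV(\zeta;\eta_0,\dots,\eta_{m-1})=\tilde V\zeta+\sum_nV_n\eta_n.
\]
By Lemma~\ref{lma:delay}(1), the operator $\cV\kappa^n\Pi(x)\cW$ equals $g_n(x)$ for $n<m$ and $f_n(x)$ for $n\geq m$.
Thus $\cV\Psi[w]\cW=\varphi[w]$ for all words $w$ in $F$.
Let $\cK_1,\cK_2,G$ and $X$ be as in Lemma~\ref{lma:Sarason}.

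\medskip
\textbf{Claim 1:} \emph{If $w$ has length $3m$, then $\Psi[w]\cK\subseteq\cK_2$ and $\Psi[w]\cK_1=\{0\}$.}

Since $s^m=0$, Lemma~\ref{lma:delay}(2) gives
\[
\Psi[w]=\kappa^{3m}\Pi(j[w])=\kappa^m\cW\,f(j[w])\,\cV\kappa^m.
\]
Recall that $\kappa=\Psi(1)$ and $1\in F$.
Hence $\kappa^m\cW H\subseteq\cK_2$ and $\kappa^m\cK_1\subseteq\cK_1\subseteq\ker\cV$, and the claim follows.

\medskip
\textbf{Claim 2:} \emph{There are invertible operators $D_t$ on $\cK$, for $t>0$, such that $D_t\Psi(a)D_t^{-1}\to P_G\Psi(a)P_G$ in norm as $t\to0$, for every $a\in F$.}

Let $Y_r$ be the closed span of the spaces $\Psi[w]\cK_1$, and let $Z_r$ be the closed span of $\cK_2$ and the spaces $\Psi[w]\cK$, where $w$ runs through the words of length $r$ in $F$.
For $a\in F$ we have $\Psi(a)Y_r\subseteq Y_{r+1}$ and $\Psi(a)Z_r\subseteq Z_{r+1}$.
By Claim~1,
\[
\{0\}=Y_{3m}\subseteq\dots\subseteq Y_0=\cK_1\subseteq\cK_2=Z_{3m}\subseteq\dots\subseteq Z_0=\cK.
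\]
Let $P_{-3m},\dots,P_{3m}$ be the projections onto the successive orthogonal differences in this chain, from left to right, so that $P_0=P_G$.
For $a\in F$, we have $P_i\Psi(a)P_l=0$ whenever $i>l$ or $i=l\neq0$.
With $D_t=\sum_it^{-i}P_i$, it follows that
\[
D_t\Psi(a)D_t^{-1}=P_G\Psi(a)P_G+\sum_{i<l}t^{l-i}P_i\Psi(a)P_l.
\]
The sum is finite, which proves the claim.

\medskip
It remains to identify the Hilbert spaces.
Since $M'$ acts faithfully on $H$, there is an infinite set $I$ such that $\cK$ embeds into $H_\infty=H\otimes\ell^2(I)$ as a representation of $M'$.
As $H_\infty$ is a countably infinite direct sum of copies of itself, we have $E\oplus H_\infty\cong H_\infty$ for every closed, $M'$-invariant subspace $E\subseteq\cK$.
Choose a unitary $\cK\oplus H_\infty\to H_\infty$, independent of $F$, and use it to transport $\Pi\oplus0$ and $\kappa\oplus0$ to $\sigma$ and $b$.

Let $T$ be the direct sum of $X\colon G\to H\cong H\otimes e\ell^2(I)$ and a unitary
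\[
(\cK\ominus G)\oplus H_\infty\to H\otimes(1-e)\ell^2(I).
\]
By Claim~2 and Lemma~\ref{lma:Sarason}, the conjugate of $\Psi(a)\oplus0$ by $T(D_t\oplus1)$ converges to $\varphi(a)\otimes e$ as $t\to0$, for all $a\in F$.
Since $F$ was arbitrary, $\varphi\oplus0$ is a similarity limit of $b\sigma(j(\cdot))$.
Finally, the operators on $H_\infty$ that commute with $M'\otimes1$ are exactly the elements of $M\bar\otimes\Bdd(\ell^2(I))$.
\end{proof}

\section{Zero-product preserving maps and order zero maps}
\label{sec:structure}

In this section, we combine the preceding results to prove the theorems from the introduction.
For a weighted (Jordan) $\ast$-homomorphism $k\pi\colon A\to\Bdd(K)$, we always take $k$ and $\pi(A)$ in $\Bdd(K)$.

\begin{thm}\label{thm:main}
Let $A$ be a \ca, and let $\varphi\colon A\to\Bdd(H)$ be bounded and linear.
The following are equivalent:
\begin{enumerate}
\item $\varphi$ preserves zero-products;
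\item $\varphi\oplus0$ is a similarity limit of a weighted $\ast$-homomorphism;
\item $\varphi$ is a subquotient of $\psi\oplus\nu$, where $\psi$ is a weighted $\ast$-homomorphism and $\nu$ is a bounded, linear, zero-product preserving map such that $\nu(a_1)\cdots\nu(a_d)=0$ for all $a_i\in A$.
\end{enumerate}
Suppose that these conditions hold, that $\varphi(A)$ lies in a von Neumann algebra $M\subseteq\Bdd(H)$, and that $A$ is nuclear or $M$ is injective.
Then the $\ast$-homomorphism, the weight and the similarities in \textup{(2)} can be chosen in $M\bar\otimes\Bdd(\ell^2(I))$.
If $A$ is nuclear, then $d$ can be replaced by $2$ in \textup{(3)}.
\end{thm}
\begin{proof}
Preservation of zero-products passes to similar maps, point-norm limits, direct sums and subquotients.
Hence each of (2) and (3) implies (1).

Assume (1).
By Proposition~\ref{prp:linZP} with $M=\Bdd(H)$, the map $\Phi|_{A^1}$ has a linearization with $j=\mathrm{id}$ and lag $m=d$, and one of lag $m=2$ if $A$ is nuclear.
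Applying Proposition~\ref{prp:limit} and restricting to $A$ gives (2).
The same argument proves the statement about $M$.

For (3), take $\psi=\tilde k\tilde\pi$ from Lemma~\ref{lma:delay}.
On $H^m$, define
\[
\nu(a)(\xi_0,\dots,\xi_{m-1})=(0,\Phi(a)\xi_0,\dots,\Phi(a)\xi_{m-2}).
\]
Then $\nu$ preserves zero-products, and any product of $m$ of its values is zero.
Put
\[
\cW\xi=(\tilde W\xi;\xi,0,\dots,0),\qquad \cV(\zeta;\xi_0,\dots,\xi_{m-1})=\tilde V\zeta+\sum_n\xi_n.
\]
We have $\cV(\psi\oplus\nu)[w]\cW=\varphi[w]$ for every word $w$ in $A$.
Indeed, only $\nu$ contributes if $w$ has length less than $m$, and only $\psi$ contributes otherwise.
Now apply Lemma~\ref{lma:Sarason} with $F=A$.
\end{proof}

For a map $\varphi\colon A\to B$ we may take $M=B^{**}$, which is injective when $B$ is nuclear.
This gives the statement following Theorem~\ref{thmB}.

\begin{thm}\label{thm:shift}
Let $\varphi\colon A\to\Bdd(H)$ be bounded, linear and zero-product preserving, with weight $h$.
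Then there are a nondegenerate $\ast$-representation $\pi\colon A\to\Bdd(K)$, an operator $k\in\pi(A)'$, and bounded operators $V\colon K\to H$ and $W\colon H\to K$ such that $VW=h^d$, $WV=k^d$, and
\[
\varphi(a)V=Vk\pi(a),\qquad W\varphi(a)=k\pi(a)W,\qquad h^{d-1}\varphi(a)=V\pi(a)W
\]
for all $a\in A$.
If $A$ is nuclear, then $d$ can be replaced by $2$.
\end{thm}
\begin{proof}
Propositions~\ref{prp:linZP} and~\ref{prp:support} give all the identities, for a unital representation $\pi$ of $A^1$.
Let $(e_\lambda)$ be an approximate unit of $A$, and let $p$ be the strong limit of $\pi(e_\lambda)$.
For $x,y\in A^1$, the net $x(1-e_\lambda)y$ tends to zero weak* in $A^{**}$.
Since $\Phi$ is weak*-continuous, we get $V\pi(x)(1-p)\pi(y)W=0$.
Proposition~\ref{prp:support}(2) now shows that $p=1$, so $\pi|_A$ is nondegenerate.
\end{proof}

Two maps are \emph{quasi-similar} if they are intertwined, in each direction, by a bounded, injective operator with dense range.

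\begin{cor}\label{cor:quasi}
Let $\varphi\colon A\to\Bdd(H)$ be a bounded, linear map whose weight is injective with dense range.
Then $\varphi$ preserves zero-products if and only if it is quasi-similar to a weighted $\ast$-homomorphism $k\pi$ with $\pi$ nondegenerate.
In this case, $\pi$ is unique up to unitary equivalence.
\end{cor}
\begin{proof}
The backward implication is clear.
For the forward implication, take $\pi,k,V,W$ from the previous proof; we use Proposition~\ref{prp:support}(1) and (2).
If $k\zeta=0$, then $hV\pi(x)\zeta=V\pi(x)k\zeta=0$ for all $x\in A^1$, and so $\zeta=0$.
The identity $k\pi(x)W=\pi(x)Wh$ shows that $k$ has dense range.
Thus $VW=h^d$ and $WV=k^d$ are injective with dense range, and therefore so are $V$ and $W$.

Suppose that $\varphi$ is also quasi-similar to $k'\pi'$, with $\pi'$ nondegenerate.
There is an injective operator $X$ with dense range such that $Xk\pi(a)=k'\pi'(a)X$ for all $a$.
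An approximate unit gives $Xk=k'X$, and hence $(X\pi(a)-\pi'(a)X)k=0$.
So $X$ intertwines $\pi$ and $\pi'$, and then so does the unitary in its polar decomposition.
\end{proof}

\begin{rmk}\label{rmk:examples}
Both the zero summand and the limit are needed in Theorem~\ref{thm:main}(2).
Consider $\varphi\colon M_3\to M_2$ given by $\varphi(a)=\operatorname{tr}(a)e_{12}$.
The kernel of a weighted $\ast$-homomorphism is an ideal, so every nonzero weighted $\ast$-homomorphism on $M_3$ is injective.
Hence none of them is similar to $\varphi\oplus0$, and none takes values in $M_2$.

Likewise, quasi-similarity cannot be improved to similarity in Corollary~\ref{cor:quasi}.
Let $p_n=e_{11}+ne_{12}\in M_2$, and define a bounded, zero-product preserving map on $\CC^2$ by
\[
\varphi(\alpha,\beta)=\bigoplus_{n\geq1}\tfrac1n\big(\alpha p_n+\beta(1-p_n)\big).
\]
Its weight is $h=\bigoplus_n\frac1n$.
If $\varphi$ were similar to a weighted $\ast$-homomorphism, then $\varphi(1,0)=hP$ for a bounded operator $P$.
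This forces $P=\bigoplus_np_n$, which is unbounded.
\end{rmk}

A linear map $\nu$ has \emph{zero multiplication} if $\nu(a)\nu(b)=0$ for all $a,b$.
Decomposing along the closed span of the ranges of the operators $\nu(a)$, one sees that the bounded maps with zero multiplication are those of the form \eqref{eq:null}.

\begin{thm}\label{thm:nuclear}
For a \ca{} $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is nuclear;
\item every bounded, linear, zero-product preserving map $A\to\Bdd(H)$ is a subquotient of the direct sum of a weighted $\ast$-homomorphism and a bounded, linear map with zero multiplication;
\item for every bounded, linear, zero-product preserving map $\varphi\colon A\to\Bdd(H)$, there are a $\ast$-representation $\pi$ and bounded operators $V,W$ such that $\varphi(a)\varphi(b)=V\pi(ab)W$ for all $a,b\in A$.
\end{enumerate}
\end{thm}
\begin{proof}
That (1) implies (2) is part of Theorem~\ref{thm:main}.
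If $\varphi$ is a subquotient of $k\pi\oplus\nu$ as in (2), then, up to a fixed similarity, $\varphi(a)\varphi(b)$ is the compression of $k^2\pi(ab)\oplus0$ to $\cK_2\ominus\cK_1$.
This gives (3).

Assume (3).
By \cite[Theorem~1]{Pis06}, $A$ is nuclear if there is a constant $c$ with $\|u\|_{cb}\leq c\|u\|^2$ for all bounded homomorphisms $u\colon A\to\Bdd(H)$.
If there is no such constant, choose bounded homomorphisms $u_n$ with $\|u_n\|_{cb}>n\|u_n\|^2$.
The contraction $\varphi=\bigoplus_nu_n/\|u_n\|$ preserves zero-products, so (3) yields
\[
\bigoplus_n\|u_n\|^{-2}u_n(ab)=V\pi(ab)W\qquad(a,b\in A).
\]
Every element of $A$ is a product.
Hence $\|u_n\|_{cb}\leq\|V\|\|W\|\|u_n\|^2$ for all $n$, a contradiction.
\end{proof}

We now turn to the extension of Wolff's theorem.

\begin{thm}\label{thm:Jordan}
A bounded, linear map $\varphi\colon A\to\Bdd(H)$ on a \ca{} has order zero if and only if $\varphi\oplus0$ is a similarity limit of a weighted Jordan $\ast$-homomorphism.
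\end{thm}
\begin{proof}
A Jordan $\ast$-homomorphism is multiplicative on commutative sub-\ca{s}.
So weighted Jordan $\ast$-homomorphisms have order zero, and so do their similarity limits.
Conversely, let $\varphi$ have order zero.
Apply Proposition~\ref{prp:limit} to the linearization of $\Phi$ given by Proposition~\ref{prp:linOZ}, and restrict to $A$.
The map $\sigma\circ j$ is a Jordan $\ast$-homomorphism whose image commutes with $b$.
\end{proof}

Continuity of $\varphi$ was not used in Section~\ref{sec:models}.
For domains such as the Cuntz algebras or $\Bdd(\ell^2)$, this allows us to describe all linear maps that preserve zero-products.

\begin{cor}\label{cor:unbounded}
Let $A$ be a unital, properly infinite \ca, and let $\varphi\colon A\to\Bdd(H)$ be linear, but not necessarily bounded.
Then $\varphi$ preserves zero-products if and only if $\varphi\oplus0$ is a similarity limit of a weighted $\ast$-homomorphism.
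\end{cor}
\begin{proof}
Only the forward implication needs proof.
Choose isometries $s_1,s_2,\ldots\in A$ with orthogonal ranges, and set $p=s_1s_1^*$ and $q=1-p$.

We first recall a well-known argument; compare \cite{CKLW}.
The elements $b$ that satisfy $\varphi(ab)\varphi(c)=\varphi(a)\varphi(bc)$ for all $a,c\in A$ form a subalgebra.
It contains every idempotent $b$, because $\varphi(ab)\varphi(c-bc)=0=\varphi(a-ab)\varphi(bc)$.
Each $x$ in $pAq\cup qAp$ is the difference of the idempotents $p+x$ and $p$, and these elements generate $A$ as an algebra.
Hence $\varphi(a_1)\cdots\varphi(a_n)=f_n(a_1\cdots a_n)$, where $f_n=\varphi(1)^{n-1}\varphi$.

Suppose that $f_3$ is unbounded.
Choose $x_n\in A$ with $\|x_n\|\leq2^{-n}$ and $\|f_3(x_n)\|>n\|\varphi(s_n^*)\|\|\varphi(s_n)\|$, and let $x=\sum_ns_nx_ns_n^*$.
Then $f_3(x_n)=\varphi(s_n^*)\varphi(x)\varphi(s_n)$, which is impossible for $n\geq\|\varphi(x)\|$.

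So $f_3$ is bounded, and it preserves zero-products.
By Lemma~\ref{lma:cb}, $f_{3d}$ is completely bounded.
Thus $\varphi$ has a linearization of lag $3d$ with $j=\mathrm{id}$, and Proposition~\ref{prp:limit} applies.
\end{proof}

Without a nuclearity assumption, our construction may leave the von Neumann algebra generated by the target.
We do not know whether this can be avoided.

\begin{pbm}
Let $\varphi\colon A\to B$ be a bounded, linear, zero-product preserving map between arbitrary \ca{s}.
Can the objects in Theorem~\ref{thm:main}(2) be chosen in $B^{**}\bar\otimes\Bdd(\ell^2(I))$?
\end{pbm}

\begin{thebibliography}{LTWW20}

\bibitem[ABEV09]{ABEV}
J.~Alaminos, M.~Bre\v{s}ar, J.~Extremera, and A.~R.~Villena, \emph{Maps preserving zero products}, Studia Math. \textbf{193} (2009), 131--159.

\bibitem[Are83]{Are}
W.~Arendt, \emph{Spectral properties of Lamperti operators}, Indiana Univ. Math. J. \textbf{32} (1983), 199--215.

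\bibitem[CKLW03]{CKLW}
M.~A.~Chebotar, W.-F.~Ke, P.-H.~Lee, and N.-C.~Wong, \emph{Mappings preserving zero products}, Studia Math. \textbf{155} (2003), 77--94.

\bibitem[GT22]{GT}
E.~Gardella and H.~Thiel, \emph{Weighted homomorphisms between C*-algebras}, arXiv:2203.16702.

\bibitem[Gol93]{Gol}
S.~Goldstein, \emph{Stationarity of operator algebras}, J. Funct. Anal. \textbf{118} (1993), 275--308.

\bibitem[Haa83]{Haa}
U.~Haagerup, \emph{All nuclear C*-algebras are amenable}, Invent. Math. \textbf{74} (1983), 305--319.

\bibitem[Kad55]{Kad}
R.~V.~Kadison, \emph{On the orthogonalization of operator representations}, Amer. J. Math. \textbf{77} (1955), 600--620.

\bibitem[LTWW20]{LTWW}
C.-K.~Li, M.-C.~Tsai, Y.-S.~Wang, and N.-C.~Wong, \emph{Nonsurjective zero product preservers between matrix spaces over an arbitrary field}, arXiv:2003.05317.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Kadison's similarity theorem through uniform derivation estimates}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

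\bibitem[Pis99]{Pis99}
G.~Pisier, \emph{The similarity degree of an operator algebra}, St. Petersburg Math. J. \textbf{10} (1999), 103--146.

\bibitem[Pis03]{PisBook}
G.~Pisier, \emph{Introduction to operator space theory}, London Math. Soc. Lecture Note Ser. 294, Cambridge University Press, 2003.

\bibitem[Pis06]{Pis06}
G.~Pisier, \emph{A similarity degree characterization of nuclear C*-algebras}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 691--704.

\bibitem[Rot60]{Rot}
G.-C.~Rota, \emph{On models for linear operators}, Comm. Pure Appl. Math. \textbf{13} (1960), 469--472.

\bibitem[Sar65]{Sar}
D.~Sarason, \emph{On spectral sets having connected complement}, Acta Sci. Math. (Szeged) \textbf{26} (1965), 289--299.

\bibitem[Wil73]{Wil}
R.~F.~Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973), 120--153.

\bibitem[WZ09]{WZ}
W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324.

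\bibitem[Wit81]{Wit}
G.~Wittstock, \emph{Ein operatorwertiger Hahn--Banach Satz}, J. Funct. Anal. \textbf{40} (1981), 127--150.

\bibitem[Wol94]{Wol}
M.~Wolff, \emph{Disjointness preserving operators on C*-algebras}, Arch. Math. (Basel) \textbf{62} (1994), 248--253.

\bibitem[Won07]{Won}
N.-C.~Wong, \emph{Zero product preservers of C*-algebras}, Contemp. Math. \textbf{435} (2007), 377--380.

\end{thebibliography}

\end{document}
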